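\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Counting in $\Delta$-modular polyhedra]{Counting integer points in
$\Delta$-modular polyhedra: an almost linear bound and fixed-parameter
tractability in the codimension}
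\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a $d$-dimensional polytope $\PC$ be given by $d+m$ inequalities, or by $m$
equations in $d+m$ non-negative variables, and let the maximal minors of its
integer matrix be at most $\Delta$ in absolute value. Let $\nu$ be the largest
number of vertices of $\PC$ over all right-hand sides. Gribanov, Shumilov and
Malyshev counted the integer points of $\PC$ with
$O(\nu^2d^4\Delta^4\log\Delta)$ expected arithmetic operations, and this was
later reduced to $O(\nu^2d^3\Delta^3)$. We give a deterministic algorithm that,
after polynomial preprocessing, needs
$\Ot\bigl(\nu d\,(m+\Delta^{1+o(1)})\bigr)$ operations.

The number $\nu$ can be of order $d^m$ even when $\Delta=1$. Our second
algorithm does not enumerate the vertices and needs
$O(m)^{3m}\Delta^{m+2}\cdot\Ot(d^2)$ operations. Hence counting is
fixed-parameter tractable in $m$ and $\Delta$ and, for the standard form, in $m$
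and the largest entry of the matrix. This answers a question of the same
authors.
\end{abstract}

\maketitle

\section{Introduction}

The introduction has five parts. Subsection~\ref{brief} announces the new
bounds, and Subsection~\ref{notation} fixes the notation. The theorems are stated
in Subsection~\ref{statements} and compared with the literature in
Subsection~\ref{related}. Subsection~\ref{aux} collects the tools shared by the
two algorithms. Sections~\ref{sec1} and~\ref{sec2} contain the proofs and can be
read independently of each other.

\subsection{The results in brief}\label{brief}

We consider non-empty polytopes of two kinds. In both cases $d,m\ge1$ and
$n=d+m$, and we call $m$ the \emph{codimension}.
\begin{enumerate}
\item[(i)] {\bf Canonical form:} $\PC=\{x\in\RR^d\colon Ax\le b\}$, where
$A\in\ZZ^{n\times d}$ has rank $d$ and $b\in\QQ^n$.
\item[(ii)] {\bf Standard form:} $\PC=\{x\in\RR^n_{\ge0}\colon Ax=b\}$, where
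$A\in\ZZ^{m\times n}$ has rank $m$ and $b\in\ZZ^m$.
\end{enumerate}
Let $\Delta$ be the largest absolute value of a maximal minor of $A$. Let $\nu$
be the largest number of vertices of a $d$-dimensional polytope of the same form
with the matrix $A$ and any rational right-hand side. The main theorem of
Gribanov, Shumilov \& Malyshev \cite{GSM} counts the integer points of $\PC$ with
$O(\nu^2d^4\Delta^4\log\Delta)$ expected operations. The best bound that we know
in these parameters, due to Dakhno et al.\ \cite{Dakhno}, is
\begin{equation}\label{old}
O(\nu^2\cdot d^3\cdot\Delta^3).
\end{equation}
We prove the two deterministic bounds
$$
\Ot\bigl(\nu\cdot d\cdot(m+\Delta^{1+o(1)})\bigr)
\qquad\text{and}\qquad
O(m)^{3m}\cdot\Delta^{m+2}\cdot\Ot(d^2).
$$
They have the following consequences.
\begin{itemize}
\item The exponents of $\nu$ and $\Delta$ in \eqref{old} drop to $1$ and
$1+o(1)$. For a simplex, the bound $O(d^5\Delta^3)$ becomes
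$\Ot(d^2\Delta^{1+o(1)})$.
\item For fixed $m$ and $\Delta$, counting takes $\Ot(d^2)$ operations after
preprocessing. In all earlier bounds known to us, the exponent of $d$ grows
with $m$.
\item In the standard form, counting is fixed-parameter tractable (FPT) in the
number of equations and the largest entry of $A$.
\end{itemize}

\subsection{Definitions and notation}\label{notation}

We write $[n]=\{1,\dots,n\}$, $\bar B=[n]\setminus B$ and $\ZZ_q=\ZZ/q\ZZ$. The
unit vectors are $\ev_j$, and $\one_J=\sum_{j\in J}\ev_j$. Euler's function is
$\phi$. The coefficient of $\tau^r$ in a Laurent series $F$ is $[\tau^r]F$. The
largest absolute value of an entry of $A$ is $\Delta_1=\|A\|_{\max}$. For an
$m\times n$ matrix $H$, the submatrix with the columns in $J$ is $H_J$, and a
\emph{basis} is an $m$-set $B$ with $\det H_B\ne0$.

The symbol $\Ot$ hides factors polylogarithmic in $n\Delta$. A factor
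$x^{o(1)}$ is $O(x^\eta)$ for every fixed $\eta>0$.

\begin{definition}
For the standard form, $N$ is the number of distinct columns of $A$. For the
canonical form, $N$ is the number of distinct classes of $\ev_1,\dots,\ev_n$
modulo the lattice $A\ZZ^d$.
\end{definition}

\subsection{The counting problem and the precise statements}\label{statements}

\begin{problem}\label{prob}
Given a polytope $\PC$ of the form \textup{(i)} or \textup{(ii)}, find the number
of its integer points.
\end{problem}

Below, $T_0$ is the cost of the preprocessing described in Remark~\ref{rmT}. It
is polynomial in the input size.

\begin{theorem}\label{th1}
A deterministic algorithm solves Problem~\ref{prob} with
$$
T_0+\Ot\bigl(\nu\cdot d\cdot(m+\Delta^{1+o(1)})\bigr)
$$
arithmetic operations.
\end{theorem}

\begin{theorem}\label{th2}
A deterministic algorithm solves Problem~\ref{prob} with
$$
T_0+\Ot\Bigl(N\binom Nm\cdot\Delta\cdot(d^2+m^3)\Bigr)
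\;\le\; T_0+O(m)^{3m}\cdot\Delta^{m+2}\cdot\Ot(d^2)
$$
arithmetic operations. In particular, Problem~\ref{prob} is FPT in $(m,\Delta)$.
\end{theorem}

Estimating $\nu$ and $N$ gives the following bounds. The first three improve the
three bounds for polytopes in \cite[Corollary~1]{GSM}.

\begin{corollary}\label{cor}
Apart from $T_0$, Problem~\ref{prob} can be solved within each of the bounds
\begin{enumerate}
\item $O(d/m+1)^m\cdot\Ot(d\,\Delta^{1+o(1)})$;
\item $O(m/d+1)^{d/2}\cdot\Ot(m\,\Delta^{1+o(1)})$;
\item $O(d)^{d/2}\cdot\Delta^{2+o(1)}$, for the canonical form;
\item $(2\Delta_1+1)^{m(m+2)}\cdot n^2\log^{O(1)}(n\Delta_1)$, for the standard
form.
\end{enumerate}
\end{corollary}

Theorems~\ref{th1} and~\ref{th2} are proved in Sections~\ref{sec1}
and~\ref{sec2}, and the corollary in Subsection~\ref{corproof}.

\begin{remark}\label{rmT}
The preprocessing consists of sorting the rows, one Smith normal form, one linear
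program and one Gaussian elimination. The first two are needed only for the
canonical form. The last two provide the starting vertex in Theorem~\ref{th1}.
The algorithms behind \eqref{old} need such a vertex as well.
\end{remark}

\begin{remark}
As in \cite{GSM}, we count operations on numbers whose length is polynomial in
the input size. We allow field operations, comparisons and rounding of rationals.
The bit complexity is therefore larger by a factor polynomial in the input size.
We do not optimize this factor, and our numbers can be polynomially longer than
those in \cite{Dakhno}.
\end{remark}

\subsection{Relation to earlier work}\label{related}

Barvinok's algorithm \cite{Barv,BarvBook} is polynomial in fixed dimension, and it
remains preferable when $d$ is small and $\Delta$ is huge. For growing $d$,
Gribanov \& Zolotykh \cite{GZ} obtained a bound polynomial in $\nu$ and $d$ for
fixed $\Delta$. The dependence on $\Delta$ was made polynomial in \cite{GSM} and
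then improved in \cite{GSMZ,Dakhno}. Table~\ref{tab} lists these results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||c|c||}
\hline
$\nu\cdot2^{O(d)}\cdot(\log_2\Delta)^{d\ln d}$ & \cite{BarvBook}, as estimated in \cite{GSM}\\
$O(\nu\cdot d^{2+\log_2\Delta})$ & \cite{GZ}\\
$O(\nu^2d^4\Delta^4\log\Delta)$, randomized & \cite{GSM}\\
$O(\nu^2d^4\Delta^3)$, randomized & \cite{GSMZ}\\
$O(\nu^2d^3\Delta^3)$ & \cite{Dakhno}\\
$\Ot(\nu d\,(m+\Delta^{1+o(1)}))$ & Theorem~\ref{th1}\\
\hline
$O(n/m)^{2m}\,n^3\Delta^3$ & \cite{Dakhno}\\
$O(n\Delta_1)^m\log(n\Delta_1)\log(n\Delta_1\|b\|_\infty)$ & \cite{DDHSW}, standard form\\
$O(m)^{3m}\Delta^{m+2}\,\Ot(d^2)$ & Theorem~\ref{th2}\\
\hline
\end{tabular}
\medskip
\caption{Arithmetic complexity of counting, without preprocessing}\label{tab}
\end{table}

The term $m$ in Theorem~\ref{th1} does not spoil the comparison. In the canonical
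form, deleting repeated rows gives $m=O(d^2\Delta^2)$ by \cite{LPSX}. So, up to
logarithms, we always gain a factor of at least $\nu\Delta$ over \eqref{old}. For
$m=O(\Delta)$ the gain is $\nu d^2\Delta^{2-o(1)}$. In terms of $d$ and $\Delta$
alone, Bludov et al.\ \cite{Bludov} proved the bound
$O(d)^d\Delta^4/\Delta_{\rm avg}$, where $\Delta_{\rm avg}\le\Delta$ is an average
of minors. The third item of Corollary~\ref{cor} improves it, using their vertex
bound.

The algorithms of \cite{GSM,GSMZ,Dakhno} restrict the generating function to a
line $\tau c$. They store each numerator as a list of exponentials, whose length
grows with the size of $c$. We keep the one-variable substitution of \cite{GSM},
but store only Taylor coefficients, so that $c$ may be long and explicit. Several
ingredients of Theorem~\ref{th1} are known. The character sum \eqref{cone} goes
back to Brion \& Vergne \cite{BV}, and Qiu, Xin \& Zhang \cite{QXZ} use such sums
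in computations. Evaluating Todd-type products through their logarithm is the
method of Xin, Zhang \& Zhang \cite{XZZ}; Xin \& Zhang \cite{XZ} apply it at roots
of unity. Our addition is to treat all conjugate characters together and to compute
the logarithm by a multiplicative convolution, in the manner of Rader
\cite{Rader}. This makes the work on a cone of index $\delta$ almost linear in
$d\delta$.

It is asked in \cite[Subsection~1.4]{GSM} whether counting in the standard form
is FPT in $(m,\Delta)$ or in $(m,\Delta_1)$. That paper settles only the case of
fixed $m$. The closest result is the recent algorithm of Dadush, D\"urr, Hamm,
Schmidt \& W\k{e}grzycki \cite{DDHSW}, whose bound still contains $n^m$. For fixed
$m$ it can be smaller than the bound of Theorem~\ref{th1}, by a factor of about
$n/\log\|b\|_\infty$. Theorem~\ref{th2} and the last item of Corollary~\ref{cor}
remove $m$ from the exponent of $n$ and answer both questions affirmatively.

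The proof of Theorem~\ref{th2} also has classical sources. Integer points of
shifted zonotopes appear in the theory of partition functions in Dahmen \&
Micchelli \cite{DM} and in Szenes \& Vergne \cite{SV}. The identities of
Lemma~\ref{rel} are standard contiguity relations, and relations of this kind are
used for exact computations with contingency tables in \cite{TGKT}. What we add is
a set of values that is closed under these relations, has a size independent of
the column multiplicities, and can be updated without singular steps.

\subsection{Auxiliary facts on polyhedra and groups}\label{aux}

We use Brion's theorem in the following form; see also \cite{BarvBook}.

\begin{theorem}[Brion \cite{Brion}]\label{brion}
Let $\LC\subseteq\ZZ^n$ be a translate of a lattice, and let $\QC$ be a rational
polytope in the affine hull of $\LC$. For a vertex $v$ of $\QC$, the sum of
$e^{u^\top y}$ over the points $y\in\LC$ of the tangent cone at $v$ converges for
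$u$ in a non-empty open subset of $\CC^n$, and extends to a meromorphic function
$f_v(u)$. Moreover, $\sum_vf_v(u)=\sum_{y\in\QC\cap\LC}e^{u^\top y}$.
\end{theorem}

\begin{theorem}[Averkov \& Schymura \cite{AS}]\label{columns}
An integer matrix of rank $r$ with $r$ rows, whose $r\times r$ minors are at most
$\Delta$ in absolute value, has $O(r^4\Delta)$ distinct columns.
\end{theorem}

We also use fast arithmetic \cite{vzGG,Brent}. Over a commutative $\QQ$-algebra,
the product, the inverse and the exponential of power series modulo $\tau^L$ take
$L\log^{O(1)}L$ ring operations. Fast multiplication keeps numbers of polynomial
length if the inputs have a common denominator and numerators of polynomial
length. The same holds for the other two operations when $L=O(d)$, as it will be
below.

Both forms of Problem~\ref{prob} reduce to one equation in an abelian group. This
is a standard reformulation; compare \cite{GSM,GZ}.

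\begin{lemma}\label{group}
One can compute in polynomial time a group $\Gamma=\ZZ^m\oplus T$, where
$T=\ZZ_{\sigma_1}\oplus\dots\oplus\ZZ_{\sigma_\rho}$ and $\sigma_i\ge2$, and
elements $g_0,\dots,g_n\in\Gamma$ with the properties below. Here
$\pi\colon\Gamma\to\ZZ^m$ is the projection, $a_j=\pi(g_j)$,
$H=(a_1\,\dots\,a_n)$, and
$$
\LC=\Bigl\{y\in\ZZ^n\colon\sum_{j=1}^ny_jg_j=g_0\Bigr\}.
$$
\begin{enumerate}
\item The answer to Problem~\ref{prob} is $|\LC\cap\RR^n_{\ge0}|$.
\item The matrix $H$ has rank $m$. For $r\in\QQ^m$, the polyhedron
$\{y\ge0\colon Hy=r\}$ is bounded. If it has dimension $d$, then it has at most
$\nu$ vertices.
\item For every basis $B$ of $H$, the group
$G_B=\Gamma/\langle g_j\colon j\in B\rangle$ has order
$\delta_B=|T|\cdot|\det H_B|\le\Delta$. In particular, $\rho\le\log_2\Delta$.
\item There are exactly $N$ distinct elements among $g_1,\dots,g_n$, and
$N=O(m^4\Delta)$.
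\end{enumerate}
\end{lemma}

\begin{proof}
For the standard form, take $\Gamma=\ZZ^m$, $H=A$ and $g_0=b$. For the canonical
form, replace $b$ by $\lfloor b\rfloor$ and take $\Gamma=\ZZ^n/A\ZZ^d$. Let $g_j$
be the class of $\ev_j$ and $g_0$ the class of $b$. The Smith normal form of $A$
gives the decomposition of $\Gamma$ in polynomial time \cite{KB}.

In the standard form, claims 1 and 2 are immediate. In the canonical form, claim 1
follows from the bijection $x\mapsto b-Ax$. We have $\ker H=A\RR^d$, so for any
$b'$ with $Hb'=r$ the map $x\mapsto b'-Ax$ identifies $\{x\colon Ax\le b'\}$ with
$\{y\ge0\colon Hy=r\}$. This gives claim 2.

Represent elements of $\Gamma$ by vectors in $\ZZ^{m+\rho}$. Let $K_B$ be the
square matrix with the columns $g_j$, $j\in B$, and $\sigma_i\ev_{m+i}$,
$i\in[\rho]$. Then
\begin{equation}\label{KB}
G_B=\ZZ^{m+\rho}/K_B\ZZ^{m+\rho}.
\end{equation}
The matrix $K_B$ is block triangular, so $\delta_B=|T|\cdot|\det H_B|$. In the
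standard form this is the absolute value of a maximal minor of $A$. The same is
true in the canonical form, because $G_B\cong\ZZ^{\bar B}/A'\ZZ^d$, where $A'$
consists of the rows of $A$ in $\bar B$. This proves claim 3.

The first part of claim 4 is the definition of $N$. By claim 3 and
Theorem~\ref{columns}, the matrix $H$ has $O(m^4\Delta/|T|)$ distinct columns.
Each of them has $|T|$ preimages under $\pi$.
\end{proof}

From now on we work with this group. Put
$$
M=m!\,\|H\|_{\max}^m+1\qquad\text{and}\qquad c=(M^{n-1},\dots,M,1)^\top.
$$
Every $m\times m$ minor of $H$ is smaller than $M$ in absolute value.

\begin{lemma}\label{generic}
\begin{enumerate}
\item If the integers $u_1,\dots,u_k$ are not all zero and $|u_j|<M$, then
$\sum_ju_jM^{-j}\notin\ZZ$.
\item If $B$ is a basis, $l\notin B$, and a non-zero vector $\mu\in\ker H$ is
supported in $B\cup\{l\}$, then $c^\top\mu\ne0$.
\end{enumerate}
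\end{lemma}

\begin{proof}
We may assume $u_k\ne0$. Then
$M^k\sum_ju_jM^{-j}\equiv u_k\not\equiv0\pmod M$, which gives claim 1. By Cramer's
rule, $\mu$ is proportional to a vector of signed minors of $H$. So claim 2 follows
from claim 1.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec1}

\subsection{Multiplicative convolution modulo $q$}

For functions $w,v\colon\ZZ_q\to\QQ$, put
$(w\star v)(x)=\sum_{hi=x}w(h)v(i)$. The sum is over all $h,i\in\ZZ_q$ with product
$x$.

\begin{lemma}\label{conv}
All values of $w\star v$ can be computed with $q^{1+o(1)}$ operations.
\end{lemma}

\begin{proof}
Let $U$ be the group of units of $\ZZ_q$, and let $D=q^{o(1)}$ be the number of
divisors of $q$. A residue $h$ with $\gcd(h,q)=\ell$ equals $\ell u$ for exactly
$\phi(q)/\phi(q/\ell)$ elements $u\in U$. For $\ell\mid q$ and $u\in U$, put
$w_\ell(u)=w(\ell u)\,\phi(q/\ell)/\phi(q)$, and define $v_\ell$ in the same way.
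Then
$$
(w\star v)(x)=\sum_{\ell,\ell'\mid q}\ \sum_{u\in U\colon\ell\ell'u=x}\
\sum_{u_1u_2=u}w_\ell(u_1)\,v_{\ell'}(u_2).
$$
It is therefore enough to compute $D^2$ convolutions on the group $U$.

If $q$ has $k$ prime divisors, then $2^k\le D$, and $U$ is a product of at most
$k+1$ cyclic groups. Trial division and a search for primitive roots give this
decomposition explicitly in $q^{1+o(1)}$ operations. By Kronecker substitution, a
convolution on $U$ reduces to one product of polynomials of degree below
$2^{k+1}q\le2Dq$.
\end{proof}

\subsection{The constant term for one class of conjugate characters}

\begin{lemma}\label{trace}
Let $\zeta$ be a primitive $q$-th root of unity. Let $h_0,\dots,h_d\in\ZZ_q$, let
$\alpha\in\ZZ$, and let $\beta_1,\dots,\beta_d$ be non-zero integers. Put
$$
F(\tau)=\zeta^{-h_0}e^{\alpha\tau}\prod_{j=1}^d\frac1{1-\zeta^{h_j}e^{\beta_j\tau}}.
$$
The number $\Tr_{\QQ(\zeta)/\QQ}\bigl([\tau^0]F\bigr)$ can be computed with
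$d\,q^{1+o(1)}\log^{O(1)}(2d)$ operations. The numbers involved have length
polynomial in $d$, $\log q$ and the lengths of $\alpha$ and the $\beta_j$.
\end{lemma}

\begin{proof}
For $\omega^q=1$ we have
$$
s\frac{d}{ds}\log\frac1{1-\omega e^s}=\frac{s\,\omega e^s}{1-\omega e^s}
=\sum_{i=1}^q\omega^i\,\frac{s\,e^{is}}{1-e^{qs}}.
$$
The constant term of this power series is $-1$ if $\omega=1$, and $0$ otherwise.
For $r\ge1$ and $i\in[q]$, put
$v_r(i)=\frac1r[s^r]\frac{s\,e^{is}}{1-e^{qs}}$, and regard $v_r$ as a function on
$\ZZ_q$. Integration gives
$$
\frac1{1-\omega e^s}=\gamma\cdot\exp\Bigl(\sum_{r\ge1}s^r\sum_{i\in\ZZ_q}v_r(i)\,\omega^i\Bigr),
\qquad
\gamma=\begin{cases}-1/s,&\omega=1,\\1/(1-\omega),&\omega\ne1.\end{cases}
$$
Let $z\le d$ be the number of indices $j\in[d]$ with $h_j=0$, and put
$w_r(h)=\sum_{j\in[d]\colon h_j=h}\beta_j^r$. Multiplying the $d$ factors of $F$,
we obtain
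\begin{equation}\label{logexp}
[\tau^0]F=C\cdot[\tau^z]\exp\Bigl(\alpha\tau+\sum_{r=1}^d\Lambda_r\tau^r\Bigr),
\end{equation}
where
$$
C=\zeta^{-h_0}\prod_{j\in[d]\colon h_j=0}\frac{-1}{\beta_j}
\prod_{j\in[d]\colon h_j\ne0}\frac1{1-\zeta^{h_j}},
\qquad
\Lambda_r=\sum_{x\in\ZZ_q}(w_r\star v_r)(x)\,\zeta^x.
$$

We represent elements of $\QQ(\zeta)$ by preimages in $R=\QQ[X]/(X^q-1)$ under the
ring homomorphism $X\mapsto\zeta$. An addition or a multiplication in $R$ costs
$q^{1+o(1)}$ operations. Each of the following steps fits in the claimed bound.
\begin{enumerate}
\item Compute $C$ by $O(d)$ multiplications in $R$. Here we use
$1/(1-\omega)=-\frac1q\sum_{i=0}^{q-1}i\,\omega^i$ for $\omega\ne1$.
\item Compute all $v_r(i)$ with $r\le d$ by one inversion and $q$ products of
series modulo $s^{d+1}$.
\item Compute the polynomials $E_h=\prod_{j\in[d]\colon h_j=h}(1-\beta_j\tau)$ by
product trees. Their degrees sum to $d$. Since
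$\sum_{r\ge1}w_r(h)\tau^r=-\tau E_h'/E_h$, all $w_r(h)$ with $r\le d$ are obtained
by $q$ divisions of series.
\item Compute $\Lambda_1,\dots,\Lambda_d$ by Lemma~\ref{conv}.
\item Evaluate \eqref{logexp} by one exponential of a series over $R$.
\item Apply the trace. The numbers $\Tr\zeta^i$ are Ramanujan sums, and each is
an explicit sum over divisors of $q$.
\end{enumerate}

It remains to bound the lengths. The number $v_r(i)$ equals
$-q^{r-1}B_r(i/q)/(r\cdot r!)$, where $B_r$ is the Bernoulli polynomial. Hence the
results of steps 1--4 have a common denominator and numerators of polynomial
length. The coefficient of $\tau^r$ in the exponential is a polynomial of degree at
most $r$ in $\alpha,\Lambda_1,\dots,\Lambda_r$. It has at most $4^r$ terms, and its
coefficients are at most $1$, with denominators dividing $r!$. The $\ell_1$-norm on
$R$ is submultiplicative, so steps 5 and 6 also involve only numbers of polynomial
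length.
\end{proof}

\subsection{A tangent cone and its generating function}\label{conesub}

Put $\varepsilon=(M^{-1},\dots,M^{-n})^\top$ and
$$
\QC=\{y\in\RR^n\colon Hy=a_0,\ y\ge-\varepsilon\}.
$$
Since $0<\varepsilon_j<1$, we have $\QC\cap\LC=\LC\cap\RR^n_{\ge0}$. The basic
solution for a basis $B$ satisfies $y_{\bar B}=-\varepsilon_{\bar B}$ and
$(y+\varepsilon)_B=H_B^{-1}(a_0+H\varepsilon)$. Multiply any of the last $m$
entries by $\det H_B$. By Cramer's rule, the result is an integer plus
$\sum_ju_jM^{-j}$, where $|u_j|<M$ and one of the $u_j$ is $\det H_B$. By
Lemma~\ref{generic} it is non-zero. Thus no basic solution is degenerate.

If $\QC$ is empty, the answer is $0$. Otherwise $\QC$ is a simple $d$-dimensional
polytope, whose vertices correspond to the feasible bases. Let $\BC$ be the set of
these bases. By Lemma~\ref{group}, $|\BC|\le\nu$.

Fix $B\in\BC$. The tangent cone at $B$ is given by $Hy=a_0$ and
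$y_{\bar B}\ge-\varepsilon_{\bar B}$. Its points in $\LC$ correspond bijectively to
the vectors $y_{\bar B}\in\ZZ_{\ge0}^{\bar B}$ with
\begin{equation}\label{congr}
\sum_{j\in\bar B}y_jg_j=g_0\quad\text{in }G_B.
\end{equation}
For these points, $c^\top y=\alpha+\sum_{j\in\bar B}\beta_jy_j$, where
$$
\alpha=c_B^\top H_B^{-1}a_0,\qquad\beta_j=c_j-c_B^\top H_B^{-1}a_j.
$$
By the second claim of Lemma~\ref{generic}, every $\beta_j$ is non-zero.

Let $X_B\subseteq(\QQ/\ZZ)^{d+1}$ be the group of vectors
$x=(\chi(g_j))_{j\in\{0\}\cup\bar B}$, where $\chi$ runs over the homomorphisms
$G_B\to\QQ/\ZZ$. Then $|X_B|\le\delta_B$. By orthogonality of characters, the
average of $\exp\bigl(2\pi\mathrm i(\sum_jy_jx_j-x_0)\bigr)$ over $X_B$ is $1$ if
\eqref{congr} holds, and $0$ otherwise. Insert this average in the series of
Theorem~\ref{brion}, sum the geometric series in the domain of convergence, and
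continue analytically. On the line $u=\tau c$ the result is
\begin{equation}\label{cone}
f_B(\tau)=\frac1{|X_B|}\sum_{x\in X_B}F_x(\tau),\qquad
F_x(\tau)=\frac{e^{-2\pi\mathrm ix_0}\,e^{\alpha\tau}}
{\prod_{j\in\bar B}\bigl(1-e^{2\pi\mathrm ix_j}e^{\beta_j\tau}\bigr)}.
\end{equation}
No denominator vanishes identically, because $\beta_j\ne0$. Hence
\begin{equation}\label{total}
|\QC\cap\LC|=\sum_{B\in\BC}[\tau^0]f_B.
\end{equation}
If $\LC$ is empty, then both sides are zero and \eqref{total} still holds.

Rescaling $\tau$ by $|\det H_B|$ does not change constant terms, so we may take
$\alpha$ and all $\beta_j$ to be integers. Let $x\in X_B$ have order $q$, and write
$x_j=h_j/q$. Then $F_x$ is the series of Lemma~\ref{trace} with
$\zeta=e^{2\pi\mathrm i/q}$. For a unit $u$ of $\ZZ_q$, the automorphism
$\zeta\mapsto\zeta^u$ sends $F_x$ to $F_{ux}$. So the $\phi(q)$ generators of the
subgroup $\langle x\rangle$ together contribute $\Tr([\tau^0]F_x)$ to the sum in
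\eqref{cone}. Consequently, $[\tau^0]f_B$ is obtained by one application of
Lemma~\ref{trace} for each cyclic subgroup of $X_B$.

The orders $q$ of these subgroups satisfy $\sum\phi(q)=|X_B|\le\delta_B$, and
$q/\phi(q)=q^{o(1)}$. Therefore $\sum q^{1+o(1)}\le\delta_B^{1+o(1)}$, and all the
applications together cost $\Ot(d\,\delta_B^{1+o(1)})$.

\subsection{How many operations does the whole algorithm need?}

We find one feasible basis by linear programming and traverse the graph of $\QC$ by
depth-first search. At a basis $B$ we keep the tableau with the columns
$K_B^{-1}g_j$, $j\in\{0\}\cup\bar B$. It has $m+\rho$ rows, and the first $m$ of
them form the usual simplex tableau $(H_B^{-1}a_j)_j$. Moving to a neighbour is one
pivot and costs $O((m+\rho)d)=\Ot(md)$.

The tableau gives the vertex, the numbers $\alpha$ and $\beta_j$, and the $d$
neighbouring bases (by ratio tests) in $O(md)$ operations. The visited bases are
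stored in a balanced search tree as the integers $\sum_{j\in B}2^j$. One search
takes $O(\log\binom nm)=\Ot(m)$ comparisons. Thus the traversal costs $\Ot(md)$ per
vertex.

By \eqref{KB}, the homomorphisms $G_B\to\QQ/\ZZ$ are the maps
$g\mapsto u^\top K_B^{-1}g$ with $u\in\ZZ^{m+\rho}$. So the rows of the tableau,
taken modulo $1$, generate $X_B$. We list $X_B$ in a search tree, one generator at
a time. If $Y$ is the subgroup listed so far and $x$ is the next generator, we add
the cosets $x+Y,\,2x+Y,\dots$ until a multiple of $x$ lies in $Y$. This costs
$\Ot(d(m+\delta_B))$ in total.

To choose one generator of each cyclic subgroup, we repeatedly take an unmarked
element $x$, list its $q$ multiples, and mark those that generate
$\langle x\rangle$. This costs $\Ot(d\sum q)=\Ot(d\,\delta_B^{1+o(1)})$.

One precaution is needed in \eqref{total}, since exact partial sums could have very
long denominators. The answer is a sum of at most $S=2^n|T|M$ rational numbers of
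the form $\Tr([\tau^0]F_x)/|X_B|$. We round each of them down to a multiple of
$1/(4S)$ before adding. The total error is at most $1/4$, so the nearest integer is
the exact answer, and all partial sums have polynomial length.

Altogether, the number of operations is
\begin{equation}\label{refined}
T_0+\Ot\Bigl(d\sum_{B\in\BC}\bigl(m+\delta_B^{1+o(1)}\bigr)\Bigr).
\end{equation}
Since $|\BC|\le\nu$ and $\delta_B\le\Delta$, Theorem~\ref{th1} follows. \qed

\section{Proof of Theorem \ref{th2}}\label{sec2}

Renumber the variables so that $g_1,\dots,g_N$ are the distinct elements among
$g_1,\dots,g_n$ and $B_0=[m]$ is a basis. The vector $c$ refers to this numbering.
Let $k_j\ge1$ be the multiplicity of $g_j$, and put $k=(k_1,\dots,k_N)$. In this
section, all bases and index sets are subsets of $[N]$.

Merging equal variables turns Problem~\ref{prob} into a weighted counting problem
with $N$ variables. We raise the multiplicities one at a time, and maintain a table
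of weighted counts whose size does not depend on them.

\subsection{Two recurrences for the weighted partition function}

Put $t_j=e^{c_j\tau}$. For $\kappa\in\ZZ^N_{\ge0}$ and $r\in\Gamma$, define
$$
\Phi(\kappa,r)=\sum_{\substack{y\in\ZZ^N_{\ge0}\\y_1g_1+\dots+y_Ng_N=r}}\
\prod_{j=1}^N\binom{y_j+\kappa_j-1}{y_j}\,t_j^{y_j}.
$$
For $\kappa_j=0$, the binomial coefficient is $1$ if $y_j=0$, and $0$ otherwise. The
sum is finite by Lemma~\ref{group}, so $\Phi(\kappa,r)$ is a power series in $\tau$.
The $j$-th binomial coefficient counts the ways to write $y_j$ as an ordered sum of
$\kappa_j$ non-negative integers. Hence the answer to Problem~\ref{prob} is
$[\tau^0]\Phi(k,g_0)$.

\begin{lemma}\label{rel}
For all $\kappa\in\ZZ^N_{\ge0}$, $r\in\Gamma$ and $i\in[N]$,
\begin{gather}
\Phi(\kappa+\ev_i,r)-t_i\,\Phi(\kappa+\ev_i,r-g_i)=\Phi(\kappa,r),\label{R1}\\
\sum_{l=1}^N\kappa_l\,\Phi(\kappa+\ev_l,r)\,a_l
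=\Phi(\kappa,r)\Bigl(\pi(r)+\sum_{l=1}^N\kappa_la_l\Bigr).\label{R2}
\end{gather}
\end{lemma}

\begin{proof}
Identity \eqref{R1} is Pascal's rule applied to the $i$-th factor. For \eqref{R2},
note that
$$
\kappa_l\binom{y_l+\kappa_l}{y_l}=(y_l+\kappa_l)\binom{y_l+\kappa_l-1}{y_l},
$$
also when $\kappa_l=0$. So $\kappa_l\Phi(\kappa+\ev_l,r)$ is the sum that defines
$\Phi(\kappa,r)$, with each term multiplied by $y_l+\kappa_l$. Multiply by $a_l$,
sum over $l$, and use $\sum_ly_la_l=\pi(r)$.
\end{proof}

\subsection{Integer points of shifted zonotopes}

Put $p=\sum_{i=1}^mM^{-i}a_i$. For $J\subseteq[N]$, define
$$
W(J)=\bigl\{s\in\Gamma\colon\pi(s)+p=H_Jx\ \text{ for some }x\in[0,1]^J\bigr\}.
$$
Clearly $0\in W(B_0)$, and $W(J)\subseteq W(J')$ for $J\subseteq J'$.

\begin{lemma}\label{shift}
If $s\in\Gamma$, $x\in\RR^J$ and $\pi(s)+p=H_Jx$, then the vectors $a_j$ with
$x_j\notin\ZZ$ span $\RR^m$. For a basis $B$, the set $W(B)$ contains exactly one
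element of each class of $G_B$. In particular, $|W(B)|=\delta_B$.
\end{lemma}

\begin{proof}
Suppose that these vectors do not span $\RR^m$. Then they lie in the span of $m-1$
independent columns of $H$. Let $\psi(v)$ be the determinant of these columns
together with $v$. Applying $\psi$ to $\pi(s)+p=H_Jx$ gives $\psi(p)\in\ZZ$. But
$\psi(p)=\sum_{i=1}^m\psi(a_i)M^{-i}$, where the $\psi(a_i)$ are not all zero and
$|\psi(a_i)|<M$. This contradicts Lemma~\ref{generic}.

For a basis $B$ and any $s\in\Gamma$, it follows that $x=H_B^{-1}(\pi(s)+p)$ has no
integer coordinate. Hence
\begin{equation}\label{rep}
s-\sum_{i\in B}\lfloor x_i\rfloor\,g_i
\end{equation}
is the only element of $W(B)$ in the class of $s$.
\end{proof}

Call $J$ an \emph{extended basis} if $|J|=m+1$ and $H_J$ has rank $m$. Fix a vector
$\lambda\in\ZZ^J$ that spans $\ker H_J$. Then $J\setminus\{i\}$ is a basis exactly
when $\lambda_i\ne0$. We define a directed graph $D_J$ on the vertex set $W(J)$. For
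every $i$ with $\lambda_i\ne0$ and every $s\in W(J\setminus\{i\})$, it has one arc
with the label $i$:
$$
s\to s+g_i\quad\text{if }\lambda_i<0,\qquad\qquad
s+g_i\to s\quad\text{if }\lambda_i>0.
$$
Both ends of this arc lie in $W(J)$.

\begin{lemma}\label{cycles}
Every vertex of $D_J$ has exactly one outgoing and one incoming arc. Thus $D_J$ is a
disjoint union of directed cycles that cover $W(J)$.
\end{lemma}

\begin{proof}
For $s\in W(J)$, the set $I=\{x\in[0,1]^J\colon H_Jx=\pi(s)+p\}$ is a non-empty
segment parallel to $\lambda$. By definition, an arc with the label $i$ leaves $s$
exactly in one of two cases:
\begin{itemize}
\item $\lambda_i<0$, and some point of $I$ has $x_i=0$;
\item $\lambda_i>0$, and some point of $I$ has $x_i=1$.
\end{itemize}
In either case, that point is the last point of $I$ in the direction $\lambda$.
Conversely, the last point of $I$ satisfies one of these conditions for some $i$. By
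Lemma~\ref{shift}, it has at most one integer coordinate, so this $i$ is unique.
Hence exactly one arc leaves $s$. Replacing $\lambda$ by $-\lambda$ reverses all
arcs, so exactly one arc enters $s$.
\end{proof}

Put $V=\sum_B\delta_B\le\binom Nm\Delta$, where the sum is over all bases. The arcs
of all the graphs $D_J$ correspond to the triples $(B,i,s)$ with $B$ a basis,
$i\in[N]\setminus B$ and $s\in W(B)$. So there are $(N-m)V$ arcs in total.

\subsection{How to raise one multiplicity?}

For $\kappa\in\ZZ^N_{\ge0}$, the \emph{table at $\kappa$} is the family of $V$ series
$$
\Phi(\kappa+\one_B,\ g_0-s),\qquad B\text{ a basis},\quad s\in W(B).
$$

\begin{lemma}\label{step}
Let $j\in[N]$ and $1\le L\le d$. Suppose that the graphs $D_J$ and the matrices
$H_B^{-1}$ and $H_B^{-1}H_{[N]}$ are given. From the table at $\kappa$ modulo
$\tau^{L+1}$, one can compute the table at $\kappa+\ev_j$ modulo $\tau^L$ with
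$\Ot(NVd)$ operations.
\end{lemma}

\begin{proof}
We first compute, for every extended basis $J$, the series
\begin{equation}\label{Psi}
\Psi_J(s)=\Phi(\kappa+\one_J,\ g_0-s),\qquad s\in W(J).
\end{equation}
Let $\lambda_i\ne0$ and $s\in W(J\setminus\{i\})$. By \eqref{R1},
$$
\Psi_J(s)-t_i\,\Psi_J(s+g_i)=\Phi(\kappa+\one_{J\setminus\{i\}},\ g_0-s),
$$
and the right-hand side is an entry of the given table. So for every arc $s'\to s''$
of $D_J$ with the label $i$,
\begin{equation}\label{arc}
s''=s'-\sgn(\lambda_i)\,g_i,\qquad
\Psi_J(s'')=t_i^{\sgn\lambda_i}\,\Psi_J(s')+\Theta,
\end{equation}
where $\Theta$ is a power series known modulo $\tau^{L+1}$.

Take a cycle of $D_J$ and a vertex $s$ on it. Let $\mu_i$ be $\sgn\lambda_i$ times
the number of arcs of the cycle with the label $i$. Then $\mu\ne0$. The cycle is
closed, so $\sum_i\mu_ig_i=0$ and $\mu\in\ker H$. Lemma~\ref{generic} gives
$c^\top\mu\ne0$. Composing the relations \eqref{arc} around the cycle, we get
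$$
\bigl(1-e^{(c^\top\mu)\tau}\bigr)\,\Psi_J(s)=\Theta',
$$
where $\Theta'$ is known modulo $\tau^{L+1}$. The first factor has a simple zero at
$\tau=0$, and $\Psi_J(s)$ is a power series. One division therefore gives
$\Psi_J(s)$ modulo $\tau^L$. A second pass around the cycle, again by \eqref{arc},
gives the values at its other vertices. By Lemma~\ref{cycles}, this determines all
the series \eqref{Psi} modulo $\tau^L$. We have used $O(1)$ operations on series per
arc, hence $O(NV)$ in total.

Now let $B$ be a basis, $s\in W(B)$ and $r=g_0-s$. We need
$\Phi(\kappa+\ev_j+\one_B,r)$. If $j\notin B$, this is $\Psi_{B\cup\{j\}}(s)$, which
is available because $W(B)\subseteq W(B\cup\{j\})$.

If $j\in B$, let $\xi$ be the linear form with $\xi(a_j)=1$ and $\xi(a_i)=0$ for
$i\in B\setminus\{j\}$. It is a row of $H_B^{-1}$. Write \eqref{R2} with
$\kappa+\one_B$ in place of $\kappa$, and apply $\xi$. The terms with
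$l\in B\setminus\{j\}$ vanish, and we obtain
\begin{multline*}
(\kappa_j+1)\,\Phi(\kappa+\ev_j+\one_B,r)
=\Bigl(\xi(\pi(r))+1+\sum_{l=1}^N\kappa_l\,\xi(a_l)\Bigr)\,\Phi(\kappa+\one_B,r)\\
-\sum_{l\in[N]\setminus B}\kappa_l\,\xi(a_l)\,\Psi_{B\cup\{l\}}(s).
\end{multline*}
Every series on the right is known modulo $\tau^L$, and $\kappa_j+1>0$. This takes
$O(N)$ operations on series for each of the $V$ entries. Finally, one operation on
series costs $\Ot(d)$.
\end{proof}

\subsection{Completing the proof}

The table at $\kappa=0$ is explicit. Indeed, $\Phi(\one_B,r)$ equals
$e^{(c_B^\top y)\tau}$ if $y=H_B^{-1}\pi(r)$ is a non-negative integer vector with
$\sum_{i\in B}y_ig_i=r$. Otherwise it is $0$. We compute this table modulo
$\tau^{d+1}$.

The vector $k-\one_{B_0}$ is non-negative, and its coordinates sum to $n-m=d$. So $d$
applications of Lemma~\ref{step} give the table at $k-\one_{B_0}$ modulo $\tau$. Its
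entry for $B=B_0$ and $s=0$ is $[\tau^0]\Phi(k,g_0)$, which is the answer. These
steps cost $\Ot(NVd^2)$.

Next we count the preparatory work.
\begin{itemize}
\item Sorting $g_1,\dots,g_n$ costs $\Ot(nm)$.
\item For each $m$-subset of $[N]$, testing whether it is a basis and computing
$H_B^{-1}$ and $H_B^{-1}H_{[N]}$ costs $O(m^2N)$. The latter matrices contain the
vectors $\lambda$.
\item The set $W(B)$ is listed by a graph search, in which we add the $m+\rho$
standard generators of $\Gamma$ and reduce by \eqref{rep}. This costs
$\Ot(m^3\delta_B)$.
\item The graphs $D_J$ are assembled by sorting the ends of their arcs, at the cost
of $\Ot(m^2)$ per arc.
\item Each entry of the initial table costs $\Ot(m^2+d)$.
\end{itemize}
All of this fits in the first bound of Theorem~\ref{th2}.

It remains to check the lengths of the numbers. The algorithm stores exact Taylor
coefficients, of order $i\le d$, of series $\Phi(\kappa',g_0-s)$ with
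$\|\kappa'\|_1\le n+1$ and with $s$ of polynomial length. Such a coefficient equals
$\frac1{i!}\sum_yw(y)\,(c_{[N]}^\top y)^i$, where $w(y)$ is the product of binomial
coefficients in the definition of $\Phi$. The vectors $y$ lie in a polytope whose
vertices have polynomial length. Thus $\|y\|_\infty$, $w(y)$ and the number of terms
are at most exponential in a polynomial of the input size, and the coefficient has
polynomial length.

The intermediate series along a cycle are signed sums of at most $(m+1)\Delta$ such
series, each multiplied by $e^{u\tau}$ for an integer $u$ of polynomial length. Their
coefficients of order $i$ also have the denominator $i!$ and numerators of polynomial
length. Each division is by a series $1-e^{u\tau}$ with such a $u\ne0$, and is
carried out to order at most $d$. So all numbers have polynomial length.

Finally, $N=O(m^4\Delta)$ by Lemma~\ref{group}. Therefore
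$$
N\binom Nm\Delta\le N\Delta\Bigl(\frac{eN}m\Bigr)^m=O(m)^{3m}\cdot\Delta^{m+2}.
$$
The factor $O(m)^{3m}$ absorbs any polynomial in $m$, which gives the second bound of
Theorem~\ref{th2}. \qed

\begin{remark}
Any better estimate of the column number improves the second bound. With the estimate
$O(m^2\Delta)$ from the recent preprint \cite{PGTM}, the factor $O(m)^{3m}$ becomes
$O(m)^m$.
\end{remark}

\subsection{Proof of Corollary \ref{cor}}\label{corproof}

Item 1 follows from Theorem~\ref{th1} and $\nu\le\binom nm=O(d/m+1)^m$. Item 2
follows from Theorem~\ref{th1} and McMullen's upper bound theorem \cite{McM}, which
gives $\nu=O(n/d)^{d/2}$.

For item 3, first keep only the strongest of any inequalities with equal left-hand
sides. Then $m=O(d^4\Delta)$ by Theorem~\ref{columns}. By
\cite[Theorem~1]{Bludov}, for a simple $d$-dimensional polytope in the canonical
form, the absolute determinants of the feasible bases sum to at most
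$d!\,\vol(\mathbb B^d)\,\Delta=O(d)^{d/2}\Delta$. Here $\mathbb B^d$ is the Euclidean
unit ball. Apply this to $\{x\colon Ax\le\lfloor b\rfloor+\varepsilon\}$, with
redundant inequalities removed. This polytope is affinely isomorphic to the polytope
$\QC$ of Subsection~\ref{conesub}, and the determinants in question are the numbers
$\delta_B$. Thus
$$
|\BC|\le\sum_{B\in\BC}\delta_B=O(d)^{d/2}\Delta,
$$
and item 3 follows from \eqref{refined}.

For item 4, we have $N\le(2\Delta_1+1)^m$, and Hadamard's inequality gives
$\Delta\le(\sqrt m\,\Delta_1)^m$. Hence
$$
N\binom Nm\Delta\le N^{m+1}\Bigl(\frac{e\Delta_1}{\sqrt m}\Bigr)^m
\le(2\Delta_1+1)^{m(m+2)}\Bigl(\frac e{2\sqrt m}\Bigr)^m.
$$
The last factor absorbs any polynomial in $m$, so the first bound of
Theorem~\ref{th2} gives the claim. \qed

\end{document}
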